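\documentclass[a4paper,11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tho}{\text{\th}}
\newcommand{\hyp}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\Nb}{\underline{\mathcal N}}
\newcommand{\C}{\mathbb C}
\newcommand{\ADM}{\mathrm{ADM}}

\begin{document}

\title[The past limit of the Trautman-Bondi mass]{The past limit of the Trautman-Bondi mass at and below the critical decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the past limit of the Trautman-Bondi four-momentum is the ADM four-momentum for vacuum initial data which decay at any positive power rate and for which $\partial g$ and $K$ are square integrable near infinity. This covers the borderline Sobolev decay left open by Bieri and Chru\'sciel. No smallness, parity or maximality condition is imposed. Without square integrability the mass-loss formula still holds, and the past limit, finite or not, is the limit of a quasi-local energy of large spheres in the initial surface.
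\end{abstract}

\maketitle

\section{Introduction}

The energy of an isolated gravitating system can be measured at spatial infinity, which gives the Arnowitt-Deser-Misner (ADM) mass, or at null infinity, which gives the Trautman-Bondi (TB) mass. One expects the two to differ exactly by what has been radiated. We show this for slowly decaying initial data.

Let $(\hyp,g,K)$ be a smooth initial data set which is vacuum in an asymptotically Euclidean end. With $h_{ij}=g_{ij}-\delta_{ij}$, we assume throughout that, for some $\alpha>0$,
\begin{equation}\label{decay}
\partial^j h=O(|x|^{-\alpha-j})\quad(j\le4),\qquad
\partial^j K=O(|x|^{-1-\alpha-j})\quad(j\le3).
\end{equation}
We say that the end has \emph{finite energy} if moreover
\begin{equation}\label{fe}
\int_{|x|\ge R_0}\big(|\partial g|^2+|K|^2\big)\,d^3x<\infty .
\end{equation}
Let $\N(u)$ be the outgoing null hypersurface issuing from the sphere $|x|=-u$. There are two questions:
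\begin{itemize}
\item does $\N(u)$ have a TB mass $m(u)$, obeying the mass-loss formula?
\item is $\lim_{u\to-\infty}m(u)$ the ADM mass?
\end{itemize}

Ashtekar and Magnon-Ashtekar \cite{AM}, and Zhang \cite{Zhang}, treated the second question under hypotheses on the asymptotics of the space-time. For the Cauchy problem the following is known.
\begin{enumerate}
\item For data which are Schwarzschildean to leading order both answers are positive. See Klainerman and Nicol\`o \cite{KN}, building on \cite{CK}, and He and Lindblad \cite{HL} for harmonic coordinates.
\item Bieri and Chru\'sciel \cite{BC} consider decay rates $\alpha>1/2$, with a parity condition and a timelike ADM four-momentum. They glue the end to a small interior and apply \cite{Bieri}. The analysis of the TB mass is sketched, and its equality with the ADM mass is referred to a separate paper. They leave open the borderline Sobolev class $h\in H^{-1/2}_\ell$, $K\in H^{-3/2}_{\ell-1}$.
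\item Chru\'sciel \cite{Chr} removes the parity condition from the gluing, except in the borderline case with $K\not\equiv0$. For the mass he refers to \cite{BC}.
\end{enumerate}
The existence of the space-time is now known for all $\alpha>0$, and even at the endpoint $\alpha=0$ \cite{Shen,LOW,Shen2}. We have found no comparison of the two masses at or below the rate $1/2$.

In this work we prove the following.
\begin{enumerate}
\item[(A)] For every $\alpha>0$ the news function exists, there is a TB mass $m(u)\in(-\infty,+\infty]$, and the mass-loss formula holds. When $m(u)$ is finite, it is the limit of the Hawking masses of a canonical family of asymptotically round spheres, and it is the time component of a four-momentum $p(u)$ (Theorem~\ref{TB}).
\item[(B)] For every $\alpha>0$ the past limit of $m(u)$, finite or not, equals the limit of a quasi-local energy of the spheres $|x|=R$ in $\hyp$ (Theorem~\ref{general}).
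\item[(C)] If the end has finite energy, then $\lim_{u\to-\infty}p(u)$ is the ADM four-momentum (Theorem~\ref{main}).
\end{enumerate}
Statement (C) applies whenever $\alpha>1/2$, and to the borderline Sobolev class with $\ell\ge6$. It assumes nothing about parity, $\operatorname{tr}K$, or the causal character of the four-momentum. It becomes false if \eqref{fe} is replaced by pointwise decay at the rate $1/2$ (Remark~\ref{sharp}). In one respect our hypotheses are stronger than those of \cite{BC}: we need more derivatives of the data.

We now describe the proof. The only result about the evolution that we quote is Shen's exterior stability theorem \cite{Shen}. It gives decay far too weak for the energy fluxes to be estimated term by term, so we use their sign instead. The Nester-Witten integral is concave in each of the two components of a spinor. Maximising over one component gives a functional $F_+$ which is monotone along outgoing null hypersurfaces. Maximising over the other gives a functional $F_-$ which is monotone along incoming ones. These monotonicity properties go back to Ludvigsen and Vickers \cite{LV}; see also \cite{DM,Bergqvist,Szabados}. By inverting the Dirac operator of a sphere we can pass from either functional to the other without increasing the value. This traps the TB mass between the energies of two spheres in $\hyp$, and requires the spinors to be controlled only up to errors which tend to zero. Fluxes through the two null directions were played against each other in linearised gravity by Holzegel \cite{Holzegel}.

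\section{The stability theorem}

Extend $u=-|x|$ and $v=|x|$ from $\hyp$ to optical functions, with outgoing level sets $\N(u)$ and incoming level sets $\Nb(v)$. The spheres $S(u,v)=\N(u)\cap\Nb(v)$ have metric $\gamma$, connection $\nabla$ and area radius $r_S$. Set
\[
r=\tfrac12(v-u)\in[\tfrac v2,v],\qquad y=v/|u|\ge1 .
\]
The space-time metric and our null frame are
\begin{gather*}
4\Omega^2du\,dv-\gamma_{AB}(d\phi^A-U^Adu)(d\phi^B-U^Bdu),\\
l=\sqrt2\,\partial_v,\qquad n=\frac{\partial_u+U}{2\sqrt2\,\Omega^2}.
\end{gather*}
The field $n$ is geodesic, with affine parameter $ds=2\sqrt2\,\Omega^2du$. We use the Geroch-Held-Penrose (GHP) notation recalled in Appendix~\ref{app}, with $a:=-\rho$, $b:=\rho'$ and $\omega:=-\partial_v\log\Omega$. In Minkowski space-time $2\Omega=1$ and $a=b=1/(\sqrt2r)$. Let
\[
\Gamma_g=\Big(a-\frac1{\sqrt2r},\ b-\frac1{\sqrt2r},\ \sigma,\ \tau',\ \omega\Big),\qquad
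\Gamma=(\Gamma_g,\sigma',\tau).
\]
We write $\|\cdot\|_p$ for the $L^p$ norm on $S(u,v)$ with measure $r^{-2}dA$, and $\|\cdot\|=\|\cdot\|_2$.

Let $\mathcal I(R)$ be the initial norm of \cite[Section~3.1]{Shen}. Up to constants, it is the supremum over the spheres $|x|\ge R$ of $\hyp$ of
\[
\|\mathfrak d^{\le3}(r\Gamma,\log2\Omega)\|+r^2\|\mathfrak d^{\le2}(\Psi_0,\Psi_4)\|+|1-r/r_S|,
\]
where $\mathfrak d$ ranges over $r\nabla$, $r\nabla_l$, $r\nabla_n$. The part of the main theorem of \cite[Section~3.2]{Shen} that we need reads as follows.

\begin{theorem}[Shen]\label{shen}
For every sufficiently small $\delta>0$ there is $\varepsilon_*>0$ with the following property. If $\mathcal I(R)\le\varepsilon\le\varepsilon_*$, then the development contains the region $\{u\le-R,\ v\ge|u|\}$, with a regular double null foliation and future-complete $\N(u)$. In this region
\begin{gather*}
|\log2\Omega|\lesssim\varepsilon\log3y,\qquad |1-r/r_S|\lesssim\varepsilon,\\
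\|(r\nabla)^{\le1}\Gamma\|_4+\|(r\nabla)^{\le2}\Gamma_g\|_4
+r\|(r\nabla)^{\le1}(\Psi_1,\Psi_2-\sigma\sigma')\|_4\lesssim\varepsilon r^{-1}y^{\delta},\\
\|(r\nabla)^{\le2}\tau\|_4\lesssim\varepsilon r^{-1}y^{2\delta},\qquad
\|(r\nabla)^{\le1}\Psi_3\|_4\lesssim\varepsilon r^{-2}y^{1/2+2\delta},\\
\int_{|u|}^\infty|u|^{2\delta}r^{3-2\delta}\|(r\nabla)^{\le2}\Psi_0\|^2dv\lesssim\varepsilon^2 ,
\end{gather*}
with constants independent of $\varepsilon$ and $R$.
\end{theorem}

In \cite{Shen} the weights and $\Gamma_g$ are written with $r_S$ in place of $r$. Also, $u$ and $v$ are multiplied by a constant, so that $v=r_S$ on the innermost sphere. Both changes are by factors $1+O(\varepsilon)$ and do not affect the bounds.

On $\hyp$, the quantities $\Omega$ and $\Gamma$ are expressions in $g,\partial g,K$, and the curvature involves one more derivative. Each of these fields satisfies a structure or Bianchi equation in the direction $l$ or $n$, which converts its transversal derivative into tangential ones. Thus $\mathcal I(R)$ involves only the derivatives listed in \eqref{decay}. It is scale invariant and vanishes for Euclidean data, so $\mathcal I(R)\lesssim R^{-\alpha}$.

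We apply Theorem~\ref{shen} for \emph{every} large $R$. Its estimates then hold at each point with
\[
\varepsilon=|u|^{-\alpha},
\]
for $u\le u_0$, where $-u_0$ is large and may be increased below. Decreasing $\alpha$ if necessary, we fix
\[
\alpha\le\tfrac1{10},\qquad \delta\le\tfrac{\alpha}{10},\qquad\theta=\tfrac\alpha4 .
\]
Integration along $n$ turns decay in $u$ into decay in $v$. Indeed $\Omega^2\lesssim y^\delta$, so along a generator of $\Nb(v)$ starting on $\hyp$,
\begin{equation}\label{int}
\int\varepsilon\,y^{3/4}ds\lesssim\int_0^v t^{-\alpha}(v/t)^{3/4+\delta}dt\lesssim v^{1-\alpha}.
\end{equation}

\begin{proposition}\label{improved}
For $u\le u_0$ we have
\begin{equation}\label{imp}
|\Gamma_g|\lesssim v^{-1-\alpha},\qquad|\nabla\Gamma_g|+|\Psi_1|\lesssim v^{-2-\theta}.
\end{equation}
The metrics $r^{-2}\gamma$ are uniformly equivalent under the flows along both families of generators. As $v\to\infty$, the fields $\Omega$, $r^{-2}\gamma$ and $r\sigma'$ converge uniformly along the generators of $\N(u)$.
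\end{proposition}

\begin{proof}
Follow $\Nb(v)$ from $\hyp$. As long as $r^{-2}\gamma$ stays within a factor $2$ of its initial value, $W^{1,4}$ embeds in $L^\infty$ with a uniform constant, and
\begin{equation}\label{point}
|\Gamma|\lesssim\frac{\varepsilon y^\delta}{r},\qquad
|\nabla\tau|+|\Psi_1|+|\Psi_2|\lesssim\frac{\varepsilon y^{2\delta}}{r^2},\qquad
|\Psi_3|\lesssim\frac{\varepsilon y^{3/4}}{r^2}.
\end{equation}
Also $|(2\Omega)^{-2}-1|\lesssim\varepsilon y^\delta$. The logarithmic derivative of $r^{-2}\gamma$ along $n$ is then $O(\varepsilon y^\delta/r)$, with integral $O(v^{-\alpha})$ by \eqref{int}. By continuity, \eqref{point} holds everywhere.

Equations \eqref{An}, with $n(r)=-(2\Omega)^{-2}/\sqrt2$, give
\[
|\nabla_n\Gamma_g|\lesssim \frac{|\Gamma|}r+|\Gamma|^2+|\nabla\tau|+|\Psi_2|+|\Psi_3|+\frac{|(2\Omega)^{-2}-1|}{r^2}
\lesssim\frac{\varepsilon y^{3/4}}{r^2}.
\]
On $\hyp$ we have $\Gamma_g=O(v^{-1-\alpha})$, so \eqref{int} proves the first bound in \eqref{imp}.

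Integration by parts gives $\|r\nabla f\|_8^2\lesssim\|f\|_\infty\|(r\nabla)^2f\|_4$. Combine this with the Gagliardo-Nirenberg inequality $\|\varphi\|_\infty\lesssim\|\varphi\|_8^{2/3}\|(r\nabla)^{\le1}\varphi\|_4^{1/3}$ for $\varphi=|r\nabla f|$. For $f=r\Gamma_g$ we obtain
\[
r^2|\nabla\Gamma_g|\lesssim v^{-\alpha/3+2\delta/3}\le v^{-\theta}.
\]
The bound on $\Psi_1$ follows from the Codazzi equation in \eqref{Al}.

Finally, $\Gamma_g$ is integrable in $v$, which gives the convergence of $\Omega$ and $r^{-2}\gamma$. By \eqref{Al}, $|\nabla_l(r\sigma')|\lesssim v^{-1-\alpha}|r\sigma'|+v^{-1-\theta}$, so $r\sigma'$ is bounded and converges.
\end{proof}

We denote by $\Omega_\infty$ and $d\mu$ the limits of $\Omega$ and $r^{-2}dA$. The \emph{news function} is
\[
N:=\lim_{v\to\infty}r\sigma'/\sqrt2 .
\]

\section{The Nester-Witten integral}

Let $S$ be a spacelike sphere and $\lambda$ a spinor field on $S$, with components $\lambda_0,\lambda_1$. Its Nester-Witten integral \cite{Nester,Szabados} is
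\begin{equation}\label{H}
H(\lambda;S)=\frac1{4\pi}\oint_S\Big(2\operatorname{Re}(\bar\lambda_1\eth'\lambda_0)-a|\lambda_1|^2-b|\lambda_0|^2\Big)dA .
\end{equation}
If $a>0$, respectively $b>0$, we set
\begin{align*}
F_+(\lambda_0;S)&=\frac1{4\pi}\oint_S\Big(\frac{|\eth'\lambda_0|^2}{a}-b|\lambda_0|^2\Big)dA,\\
F_-(\lambda_1;S)&=\frac1{4\pi}\oint_S\Big(\frac{|\eth\lambda_1|^2}{b}-a|\lambda_1|^2\Big)dA .
\end{align*}
Completing the square, after an integration by parts in the second case, gives
\begin{equation}\label{square}
F_+-H=\frac1{4\pi}\oint\frac{|\eth'\lambda_0-a\lambda_1|^2}{a},\qquad
F_--H=\frac1{4\pi}\oint\frac{|\eth\lambda_1+b\lambda_0|^2}{b}.
\end{equation}

We recall the Ludvigsen-Vickers flux identities. Let $S_s$ be sections of $\N(u)$ carried into each other by the flow of $fl$. Suppose that $\tho\lambda_0=0$, and put $\lambda_1=\eth'\lambda_0/a$. Then
\begin{equation}\label{fluxp}
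\frac{d}{ds}F_+(\lambda_0;S_s)=\frac1{4\pi}\oint_{S_s}f\,|\eth\lambda_0+\sigma\lambda_1|^2dA .
\end{equation}
Likewise, for sections of $\Nb(v)$ carried by $fn$, with $\tho'\lambda_1=0$ and $\lambda_0=-\eth\lambda_1/b$,
\begin{equation}\label{fluxm}
\frac{d}{ds}F_-(\lambda_1;S_s)=-\frac1{4\pi}\oint_{S_s}f\,|\eth'\lambda_1+\sigma'\lambda_0|^2dA .
\end{equation}
To see \eqref{fluxp}, note that the conditions on $\lambda$ read $(D_l\lambda)_0=(D_{\bar m}\lambda)_0=0$. They do not depend on the section, and they imply $F_+=H$. In vacuum, the exterior derivative of the Nester-Witten form is Sparling's three-form, which is quadratic in $D\lambda$ \cite{Szabados}. Evaluated on $(l,m,\bar m)$, every term except $|(D_m\lambda)_0|^2$ contains one of the two vanishing components or its conjugate. Stokes' theorem gives \eqref{fluxp}, and \eqref{fluxm} is its primed version. By approximation, both identities hold in integrated form for fields of class $H^1$.

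\section{Asymptotically constant spinors}

Let $e_0$ be the future unit normal of $\hyp$, and let $e_i=(g^{-1/2})_{ij}\partial_j$. This frame identifies the spinors on the end with $\C^2$. For $\xi\in\C^2$, let $k_\xi=\xi\bar\xi$ be the associated null vector of Minkowski space, so that $k_\xi\cdot e_0=|\xi|^2/\sqrt2$. Every Hermitian form on $\C^2$ is $\xi\mapsto p\cdot k_\xi$ for a unique four-vector $p$. We fix an orthonormal basis $\xi_1,\xi_2$ of $\C^2$, so that $e_0=(k_{\xi_1}+k_{\xi_2})/\sqrt2$.

Let $\psi=\psi^\xi$ be the field with constant components $\xi$ on $\hyp$, extended by $D_n\psi=0$. Set
\[
W=\eth\psi_0+\sigma\psi_1,\quad Z=\eth'\psi_0-a\psi_1,\quad X=\eth\psi_1+b\psi_0,\quad Y=\eth'\psi_1 .
\]
In the estimates we take $|\xi|=1$.

\begin{lemma}\label{psi}
The map $\xi\mapsto(\psi_0,\psi_1)$ is unitary up to an error $O(v^{-\alpha})$, and
\[
|W|+|X|+|Y|+|Z|+|D_l\psi|\lesssim v^{-1-\alpha}.
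\]
\end{lemma}

\begin{proof}
The claims hold on $\hyp$, where $l$ is a bounded combination of $n$ and a tangent vector. Choose the phase of the spin frame so that $D_n\iota=0$ and $D_no=-\tau\iota$. Then $n\psi_1=0$ and $n\psi_0=-\tau\psi_1$. The first claim follows from \eqref{int} and \eqref{point}.

Modulo $n$ we have $[n,m]=bm+\bar\sigma'\bar m$. In vacuum the curvature $R(n,m)$ acts trivially on unprimed spinors, and $R(n,\bar m)$ acts through $\Psi_{ABCD}\iota^C\iota^D$. Commuting $D_n\psi=0$ with $D_m$ and $D_{\bar m}$, and using \eqref{Acommn} for $Y$, we find
\begin{align*}
nX&=bX+\bar\sigma'(Y+\sigma'\psi_0),\\
nW&=bW+\bar\sigma'Z-\tau X,\\
nZ&=bZ+\sigma'W-\tau(Y+\sigma'\psi_0)+O(|\Psi_2|+|\Psi_3|),\\
nY&=bY+\sigma'(X-b\psi_0)+(\tau\sigma'-\Psi_3)\psi_1 .
\end{align*}
The component $\Psi_4$ does not occur. The coefficients have bounded integrals along $n$, and the sources are $O(\varepsilon r^{-2}y^{3/4})$. Gronwall's inequality and \eqref{int} give the bounds on $W,X,Y,Z$.

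Modulo $n$, the commutator $[n,l]$ is tangent to the spheres and of size $O(|\tau|+|\tau'|)$. Hence
\[
|D_nD_l\psi|\lesssim(|\tau|+|\tau'|)(|D_m\psi|+|D_{\bar m}\psi|)+|\Psi_1|+|\Psi_2|+|\Psi_3|
\lesssim\varepsilon r^{-2}y^{3/4},
\]
and we integrate once more.
\end{proof}

\begin{lemma}\label{lambda}
On each $\N(u)$ there is a unique solution $\lambda_0=\lambda_0^\xi$ of $\tho\lambda_0=0$ such that $\lambda_0-\psi_0\to0$ as $v\to\infty$. It is of class $C^1$. With $\lambda_1=\eth'\lambda_0/a$ on $S(u,v)$, we have, uniformly in $u$,
\[
|\lambda_0-\psi_0|\lesssim v^{-\alpha},\qquad|\lambda_1-\psi_1|+r|\eth\lambda_0|\lesssim v^{-\theta}.
\]
\end{lemma}

\begin{proof}
In a spin frame with constant phase along $l$ we have $\tho=l+O(v^{-1-\alpha})$. This gives uniqueness. By Lemma~\ref{psi}, $\psi_0$ and $\psi_1$ converge along the generators at the rate $v^{-\alpha}$.

Let $\nu$ solve $\tho\nu=0$, with $\nu=\psi_0$ on $S(u,v')$. Then $|\nu-\psi_0|\lesssim v^{-\alpha}$ for $v\le v'$. By \eqref{Acomml} and \eqref{imp}, the pair $G=r(\eth\nu,\eth'\nu)$ satisfies
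\[
|lG|\lesssim v^{-1-\alpha}|G|+v^{-1-\theta}|\nu| .
\]
On $S(u,v')$ we have $G=(0,\psi_1/\sqrt2)+O(v'^{-\alpha})$ by Lemma~\ref{psi}. Therefore $G=(0,\psi_1/\sqrt2)+O(v^{-\theta})$ for all $v\le v'$.

For two such solutions, with $v''>v'$, the pairs $(\nu,G)$ differ by $O(v'^{-\theta})$ on $S(u,v')$. They solve the same linear system with integrable coefficients, so this bound persists for $v\le v'$. Thus the solutions converge in $C^1$ as $v'\to\infty$, and the limit is $\lambda_0$.
\end{proof}

Let $\lambda,\mu$ be the fields of Lemma~\ref{lambda} for $\xi_1,\xi_2$, and put
\begin{gather*}
w=|\lambda_0|^2+|\mu_0|^2,\qquad e=\lambda_0\mu_1-\mu_0\lambda_1,\\
t=\bar\lambda_0\lambda_1+\bar\mu_0\mu_1,\qquad \Xi=\lambda_0\eth\mu_0-\mu_0\eth\lambda_0 .
\end{gather*}
Of these only $t$ depends on the choice of section. On $S(u,v)$ the two lemmas give
\begin{equation}\label{wet}
|w-1|+\big||e|-1\big|+|t|+r|\Xi|\lesssim v^{-\theta}.
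\end{equation}

Along each generator, $|\lambda_0^\xi|^2\to k_\xi\cdot\ell/\sqrt2$ for a unique null vector $\ell=(1,\vec n)$. The direction $\vec n$ is the point $z=\mu_0/\lambda_0$ of the Riemann sphere, with its round metric $4|dz|^2/(1+|z|^2)^2$. Since $\lambda_0^2\eth z=\Xi$ and $\lambda_0^2\eth'z=ae$, the principal stretchings of $\vec n$ on any section are $\sqrt2\,(a|e|\pm|\Xi|)/w$. By \eqref{wet}, $\vec n$ is a local, hence global, diffeomorphism of the sphere of generators onto $S^2$. It pulls the round metric back to $\lim r^{-2}\gamma$. In particular $d\mu$ is the round measure, and on every section
\begin{equation}\label{degree}
\oint\frac{a^2|e|^2-|\Xi|^2}{w^2}\,dA=2\pi .
\end{equation}

\section{The Trautman-Bondi mass}

By \eqref{fluxp}, the limit
\[
p(u;\xi):=\lim_{v\to\infty}F_+(\lambda_0^\xi;S(u,v))\in(-\infty,+\infty]
\]
exists. The same limit is obtained along \emph{any} sequence of sections of $\N(u)$ which recedes to infinity. We set
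\[
m(u):=\big(p(u;\xi_1)+p(u;\xi_2)\big)/\sqrt2 .
\]
If $m(u)<\infty$, then $p(u;\cdot)$ is an increasing limit of Hermitian forms with bounded trace. Thus $p(u;\xi)=p(u)\cdot k_\xi$ for a four-vector $p(u)$ with time component $m(u)$.

This is the spinorial expression of \cite{LV} for the Bondi four-momentum. In \cite{CK,BC} the TB mass is defined instead as a limit of Hawking masses
\[
m_H(S)=\frac{r_S}{4\pi}\Big(2\pi-\oint_Sab\,dA\Big)
\]
of asymptotically round spheres. To make the comparison, let
\[
\varrho:=\frac{w}{\sqrt2\,a}=r\,(1+o(1)).
\]
The field $\sqrt2\,l/w$ is the affine generator of $\N(u)$ normalised at infinity, and its expansion is $2/\varrho$. Let $\Sigma_\varrho$ be the level sets of $\varrho$.

\begin{theorem}\label{TB}
Assume \eqref{decay} for some $\alpha>0$.
\begin{enumerate}
\item[(a)] For $u_1,u_2\le u_0$ and $\xi\in\C^2$,
\begin{equation}\label{loss}
p(u_2;\xi)=p(u_1;\xi)-\frac1{4\pi}\int_{u_1}^{u_2}\!\oint|N|^2\,(k_\xi\cdot\ell)\,(2\Omega_\infty)^2\,d\mu\,du .
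\end{equation}
In particular $m(u)$ is non-increasing, and is finite either for all $u$ or for none.
\item[(b)] If $m(u)<\infty$, then $\lim_{\varrho\to\infty}m_H(\Sigma_\varrho)=m(u)$. The metrics of the spheres $\Sigma_\varrho$, divided by $\varrho^2$, converge uniformly to the round metric.
\end{enumerate}
\end{theorem}

\begin{remark}
Along each generator of null infinity, $(2\Omega_\infty)^2du$ is the element of Bondi time. So \eqref{loss} is the usual mass-loss formula.
\end{remark}

\begin{remark}\label{C1}
The sections $\Sigma_\varrho$ are of class $C^1$. On a graph $v=f(\phi)$, second derivatives of $f$ enter $b$ only linearly, through the Laplacian. After one integration by parts, $m_H$ and $F_+(\lambda_0;\cdot)$ are therefore continuous in $f\in C^1$, and we use these continuous extensions. Monotonicity is preserved. One may equally replace the $\Sigma_\varrho$ by sufficiently close smooth sections.
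\end{remark}

\subsection{Changing null direction}

The next two lemmas are the core of the argument.

\begin{lemma}\label{switch}
Let $S=S(u,v)$. For every $\nu_0\in H^1(S)$ there is a unique $\nu_1\in H^1(S)$ with $\eth\nu_1=-b\nu_0$. It satisfies
\[
F_-(\nu_1;S)\le F_+(\nu_0;S),\qquad
\|\nu_1-\psi_1\|+\|r\eth(\nu_1-\psi_1)\|\lesssim\|\nu_0-\psi_0\|+v^{-\alpha}.
\]
Similarly, for every $\nu_1\in H^1(S)$ the solution of $\eth'\nu_0=a\nu_1$ satisfies
\[
F_+(\nu_0;S)\le F_-(\nu_1;S),\qquad\|\nu_0-\psi_0\|\lesssim\|\nu_1-\psi_1\|+v^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Up to a constant factor, $\eth$ on $\nu_1$ and $\eth'$ on $\nu_0$ are the two halves of the Dirac operator of $(S,\gamma)$, plus terms of order zero and of size $O(|\tau'|)=O(v^{-1-\alpha})$. By B\"ar's inequality \cite{Bar}, every Dirac eigenvalue of any metric on a two-sphere has modulus at least $1/r_S$. So both operators are bijections $H^1\to L^2$, and their inverses have $L^2$ norm $O(r)$.

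By \eqref{square}, $F_-(\nu_1)=H(\nu_0,\nu_1)\le F_+(\nu_0)$. The estimate follows from Lemma~\ref{psi} and
\[
\eth(\nu_1-\psi_1)=-b(\nu_0-\psi_0)-X .
\]
The second case is the same, with $\eth'(\nu_0-\psi_0)=a(\nu_1-\psi_1)-Z$.
\end{proof}

\begin{lemma}\label{lsc}
Let $v_j\to\infty$, and let $\nu^j\in H^1(S(u,v_j))$ satisfy $\|\nu^j-\psi_0^\xi\|\to0$. Then
\[
p(u;\xi)\le\liminf_jF_+(\nu^j;S(u,v_j)).
\]
\end{lemma}

\begin{proof}
Extend $\nu^j$ to $\N(u)$ by $\tho\nu^j=0$. By Proposition~\ref{improved}, this transport changes $\|\cdot\|$ by a bounded factor. By Lemma~\ref{lambda}, $\nu^j\to\lambda_0^\xi$ in $L^2$ on every fixed sphere $S=S(u,v)$. On $S$ the functional $F_+$ is lower semicontinuous for this convergence. Using \eqref{fluxp},
\[
F_+(\lambda_0^\xi;S)\le\liminf_jF_+(\nu^j;S)\le\liminf_jF_+(\nu^j;S(u,v_j)).
\]
Now let $v\to\infty$.
\end{proof}

\subsection{The mass loss}

We prove Theorem~\ref{TB}(a). Suppose that $p(u_1;\xi)<\infty$, and let $u_2$ lie on either side of $u_1$. Apply Lemma~\ref{switch} to $\lambda_0^\xi$ on $S(u_1,v)$. This gives $\nu_1$ with
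\[
F_-(\nu_1;S(u_1,v))\le p(u_1;\xi),\qquad\|d\|+\|r\eth d\|\lesssim v^{-\alpha},
\]
where $d=\nu_1-\psi_1$. By the Gauss equation and Theorem~\ref{shen}, the Gauss curvature of the sphere is $O(v^{\delta-2})$. The Lichnerowicz formula then gives $\|r\nabla d\|\lesssim v^{-\alpha+\delta/2}$.

Extend $\nu_1$ along $\Nb(v)$ by $\tho'\nu_1=0$, so that also $\tho'd=0$. Between $u_1$ and $u_2$, the affine length and the coefficients of the system \eqref{Acommn} for $(d,r\eth d,r\eth'd)$ are bounded as $v\to\infty$. Hence $\|d\|+\|r\nabla d\|\to0$ uniformly on this interval. With $\nu_0=-\eth\nu_1/b=\psi_0-(X+\eth d)/b$, we obtain
\[
\big\|r(\eth'\nu_1+\sigma'\nu_0)-r\sigma'\psi_0\big\|\to0 .
\]
Here we used $rY\to0$, $rX\to0$ and the boundedness of $r\sigma'$. Denote by $\mathcal F$ the integral term in \eqref{loss}, including the factor $1/4\pi$. Then \eqref{fluxm}, with $f=2\sqrt2\,\Omega^2$, yields
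\[
F_-(\nu_1;S(u_2,v))\le p(u_1;\xi)-\mathcal F+o(1).
\]
Apply the second half of Lemma~\ref{switch} on $S(u_2,v)$, and then Lemma~\ref{lsc}. We find
\[
p(u_2;\xi)\le p(u_1;\xi)-\mathcal F .
\]
In particular $p(u_2;\xi)$ is finite, so we may interchange $u_1$ and $u_2$. This reverses the sign of $\mathcal F$ and gives equality. \qed

\subsection{The Hawking mass}

We prove Theorem~\ref{TB}(b). Here $u$ is fixed, and constants may depend on it. Put
\[
q=|\sigma|^2/a^2,\qquad\Phi_\lambda=\eth\lambda_0+\sigma\lambda_1,\qquad\Phi=(\Phi_\lambda,\Phi_\mu).
\]
By \eqref{Al}, $\partial_v\varrho=\frac w2(1+q)>0$. So $\Sigma_\varrho$ is a section for large $\varrho$. Its asymptotic roundness follows from $\varrho/r\to1$ and the convergence of $r^{-2}\gamma$. In particular $r_S(\Sigma_\varrho)/\varrho\to1$.

On $\Sigma_\varrho$ we have $w=\sqrt2\,\varrho a$. Moreover, $w(|\lambda_1|^2+|\mu_1|^2)=|e|^2+|t|^2$. Inserting these relations and \eqref{degree} in the definition of $F_+$, we obtain
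\begin{equation}\label{FH}
\begin{split}
\frac{F_+(\lambda_0;\Sigma_\varrho)+F_+(\mu_0;\Sigma_\varrho)}{\sqrt2}
&=\frac{\varrho}{4\pi}\oint\Big(\frac{a^2(|e|^2+|t|^2)}{w^2}-ab\Big)dA\\
&=\frac{\varrho}{r_S}\,m_H(\Sigma_\varrho)+\frac{\varrho}{4\pi}\oint\frac{|\Xi|^2+a^2|t|^2}{w^2}\,dA .
\end{split}
\end{equation}
The left-hand side tends to $m(u)$. It remains to show that the last term tends to zero.

\emph{The term $\Xi$.} Since $m(u)<\infty$, \eqref{fluxp} shows that $v\|\Phi\|\in L^2(dv)$. Set
\[
\Phi_\wedge:=\lambda_0\Phi_\mu-\mu_0\Phi_\lambda=\Xi+\sigma e .
\]
By \eqref{Acomml}, $\tho\Xi=-a\Xi+a\sigma e=-2a\Xi+a\Phi_\wedge$. Along each generator, therefore,
\begin{equation}\label{Xi}
v^2|\Xi|\lesssim1+\int_{|u|}^vv'|\Phi|\,dv' .
\end{equation}
The right-hand side increases with $v$, and its $L^2$ norm on the sphere of generators is $o(v^{1/2})$. Since $v\le2\varrho$ on $\Sigma_\varrho$ and $v$ is comparable to $\varrho$ there, $\varrho\oint|\Xi|^2dA\to0$.

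Hardy's inequality and \eqref{Xi} also give $v\|\Xi\|\in L^2(dv)$. As $\sigma e=\Phi_\wedge-\Xi$ and $|e|\ge1/2$, we conclude that
\begin{equation}\label{L2}
J(v):=v\big(\|\Phi\|+\|\sigma\|\big)\in L^2(dv).
\end{equation}

\emph{The term $t$.} Let $T$ be the one-form dual to $(\lambda\bar\lambda+\mu\bar\mu)/\sqrt2$, pulled back to $\N(u)$. Then $T(\partial_v)=w/2$, and $t=\sqrt2\,T(\bar m)$ on any section. The vectors $\partial_A-(\partial_A\varrho/\partial_v\varrho)\partial_v$ are tangent to $\Sigma_\varrho$, and $T$ takes on them the values
\[
B_A=T(\partial_A)-\frac{\partial_A\varrho}{1+q}.
\]
We measure $B$ in a fixed metric on the sphere of generators, so that $|t|\lesssim|B|/\varrho$ on $\Sigma_\varrho$. Differentiating,
\[
\partial_vB_A=dT(\partial_v,\partial_A)-\frac w2\,\frac{\partial_Aq}{1+q}+\frac{\partial_A\varrho\;\partial_vq}{(1+q)^2}.
\]
This holds for the smooth approximations in the proof of Lemma~\ref{lambda}, and passes to the limit. We estimate the three terms.

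We have $(D_l\lambda)_0=(D_{\bar m}\lambda)_0=0$ and $(D_m\lambda)_0=\Phi_\lambda$. By \eqref{Al} and \eqref{Acomml}, $(D_l\lambda)_1=\bar\sigma\Phi_\lambda/a$. These are the only derivatives of $\lambda$ which enter $dT(l,m)$. Hence $|dT(\partial_v,\partial_A)|\lesssim v|\Phi|$.

By \eqref{imp} and \eqref{Al},
\[
|\partial_Aq|\lesssim v|\sigma|,\qquad|\partial_vq|\lesssim v^2|\sigma||\Psi_0|+v|\sigma|^2 .
\]
On $S(u,v)$ we have $\eth w=\bar\lambda_0\eth\lambda_0+\bar\mu_0\eth\mu_0+a\bar t=O(v^{-1-\theta})$ and $\eth a=O(v^{-2-\theta})$. Hence $|\partial_A\varrho|\lesssim v^{1-\theta}$. Altogether,
\[
|\partial_vB|\lesssim v|\Phi|+v|\sigma|\,(1+M),\qquad M(v):=v^{2-\theta}\sup_{S(u,v)}|\Psi_0| .
\]
The last estimate of Theorem~\ref{shen}, the Sobolev inequality and $\delta\le\theta$ give $\int^VM^2dv\lesssim V$. By \eqref{L2} and the Cauchy-Schwarz inequality,
\[
\Big\|\sup_{v\le V}|B|\Big\|_{L^2(S^2)}\lesssim1+\int_{|u|}^VJ\,(1+M)\,dv=o(V^{1/2}).
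\]
Thus $\varrho\oint_{\Sigma_\varrho}a^2|t|^2dA\to0$, which completes the proof. \qed

\section{The past limit}

\subsection{The energy of large spheres}

Let $S_R=S(-R,R)$ be the sphere $|x|=R$ in $\hyp$. Let $V_R\subset L^2(S_R)$ be the two-dimensional space of the fields $\psi_0^\xi$. We define
\begin{gather*}
Q_R(\xi):=\inf\big\{F_+(\psi_0^\xi+\nu;S_R):\ \nu\in H^1(S_R),\ \nu\perp V_R\big\},\\
E_R:=\big(Q_R(\xi_1)+Q_R(\xi_2)\big)/\sqrt2 .
\end{gather*}
These quantities depend only on the initial data at $S_R$. Put
\[
\Delta_R^2=\oint_{S_R}\big(|\partial g|^2+|K|^2\big)dA\lesssim R^{-2\alpha}.
\]

\begin{lemma}\label{sphere}
For large $R$, the function $Q_R$ is a Hermitian form. For $|\xi|=1$ the infimum is attained at some $\nu_R$, and
\[
\|\nu_R\|\lesssim\Delta_R,\qquad|Q_R(\xi)-H(\psi^\xi;S_R)|\lesssim R\Delta_R^2 .
\]
\end{lemma}

\begin{proof}
Write $\|\nu\|_{H^1}=\|\nu\|+\|R\nabla\nu\|$. On the unit sphere in Euclidean space, the eigenvalues of $F_+$ are a positive multiple of $(j+\frac12)^2-1$, for $j=\frac12,\frac32,\dots$. The kernel consists of the components of constant spinors. After rescaling, the coefficients of $F_+(\cdot\,;S_R)$ converge uniformly to the Euclidean ones, and $V_R$ converges to that kernel. Hence, for large $R$,
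\[
F_+(\nu;S_R)\ge cR\|\nu\|_{H^1}^2\qquad\text{for }\nu\perp V_R .
\]
Using $\eth'\psi_0=a\psi_1+Z$ and integrating by parts, we find that the sesquilinear form of $F_+$ satisfies
\[
F_+(\psi_0,\nu)=\frac1{4\pi}\oint\Big(\frac{\bar Z\,\eth'\nu}{a}-\bar X\nu\Big)dA .
\]
On $\hyp$ we have $|X|+|Z|\lesssim|\partial g|+|K|$, so this is $O(R\Delta_R\|\nu\|_{H^1})$. The minimiser therefore exists, is linear in $\xi$, and satisfies $\|\nu_R\|_{H^1}\lesssim\Delta_R$. It follows that $|Q_R(\xi)-F_+(\psi_0)|\lesssim R\Delta_R^2$. Finally, $F_+(\psi_0)-H(\psi)=\frac1{4\pi}\oint|Z|^2/a\lesssim R\Delta_R^2$ by \eqref{square}.
\end{proof}

\begin{theorem}\label{general}
Assume \eqref{decay} for some $\alpha>0$. Then $E_R$ has a limit in $(-\infty,+\infty]$, and
\[
\lim_{u\to-\infty}m(u)=\lim_{R\to\infty}E_R .
\]
If this limit is finite, then $p(u)$ converges as $u\to-\infty$, and for all $\xi\in\C^2$
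\[
\lim_{u\to-\infty}p(u)\cdot k_\xi=\lim_{R\to\infty}Q_R(\xi).
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Fix $u$ and a unit spinor $\xi$, and let $R>|u|$. Apply Lemma~\ref{switch} on $S_R$ to the minimiser $\psi_0+\nu_R$. This gives $\nu_1$ with
\[
F_-(\nu_1;S_R)\le Q_R(\xi),\qquad\|\nu_1-\psi_1\|\lesssim R^{-\alpha}.
\]
Transport $\nu_1$ along $\Nb(R)$ to $S(u,R)$ by $\tho'\nu_1=0$. The first inequality persists by \eqref{fluxm}. The second persists because $\tho'\psi_1=0$ as well. The second half of Lemma~\ref{switch} then provides $\nu_0$ on $S(u,R)$ with
\[
F_+(\nu_0;S(u,R))\le Q_R(\xi),\qquad\|\nu_0-\psi_0\|\lesssim R^{-\alpha}.
\]
By Lemma~\ref{lsc},
\begin{equation}\label{upper}
p(u;\xi)\le\liminf_{R\to\infty}Q_R(\xi).
\end{equation}

\emph{Lower bound.} Restrict the field $\lambda_0^\xi$ of $\N(-R)$ to $S_R$, and decompose it as
\[
\lambda_0^\xi=\psi_0^{A_R\xi}+\nu,\qquad\nu\perp V_R .
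\]
By Lemma~\ref{lambda}, the linear map $A_R$ is $\mathrm{Id}+O(R^{-\alpha})$. The definition of $Q_R$ and \eqref{fluxp} give
\begin{equation}\label{lower}
Q_R(A_R\xi)\le F_+(\lambda_0^\xi;S_R)\le p(-R;\xi).
\end{equation}

By Theorem~\ref{TB}, $m(u)$ has a limit as $u\to-\infty$. If it is $+\infty$, then $E_R\to+\infty$ by \eqref{upper}. Otherwise the forms $p(u;\cdot)$ increase, with bounded trace, to a Hermitian form $p_{-\infty}$. By \eqref{lower},
\[
Q_R(\xi)\le p(-R;A_R^{-1}\xi)\to p_{-\infty}(\xi).
\]
Together with \eqref{upper}, this shows that $Q_R(\xi)\to p_{-\infty}(\xi)$.
\end{proof}

\subsection{Data with finite energy}

Let $P(R)$ be the four-vector formed by the usual ADM surface integrals on $S_R$. Its time component is $\frac1{16\pi}\oint(\partial_jh_{ij}-\partial_ih_{jj})\,dS_i$. Under \eqref{fe} alone it is natural to average over the radius, as in \cite{LeFloch}, and we set
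\begin{equation}\label{ADM}
p_{\ADM}:=\lim_{R\to\infty}\frac1{\log2}\int_R^{2R}P(R')\,\frac{dR'}{R'} .
\end{equation}
This is the ordinary limit of $P(R)$ whenever the latter exists. That is the case for decay rates above $1/2$, and in the borderline Sobolev class \cite{Bartnik,BC}.

\begin{theorem}\label{main}
Assume \eqref{decay} for some $\alpha>0$, and \eqref{fe}. Then the limit \eqref{ADM} exists, the TB mass is finite for all $u\le u_0$, and
\[
\lim_{u\to-\infty}p(u)=p_{\ADM}.
\]
Moreover, for all $u\le u_0$,
\[
p_{\ADM}=p(u)+\frac1{4\pi}\int_{-\infty}^u\oint|N|^2\,\ell\,(2\Omega_\infty)^2\,d\mu\,du' .
\]
\end{theorem}

\begin{remark}
The borderline condition of \cite{BC} is
\[
\sum_{j\le\ell}\int|x|^{2j-2}|\partial^jh|^2+\sum_{j\le\ell-1}\int|x|^{2j}|\partial^jK|^2<\infty .
\]
It contains \eqref{fe}. For $\ell\ge6$ it implies \eqref{decay} with $\alpha=1/2$, by the weighted Sobolev inequality. So Theorem~\ref{main} applies.
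\end{remark}

\begin{remark}\label{sharp}
Hypothesis \eqref{fe} cannot be replaced by \eqref{decay} with $\alpha=1/2$, nor by $\partial g,K\in L^p$ for all $p>2$. Following Denisov and Solov'ev \cite{DS}, take $K=0$ and pull back the Euclidean metric by $x\mapsto(1+c|x|^{-1/2})x$, with $c\ne0$. Both weaker conditions hold, and the ADM energy integral equals $c^2/8$. But the fields $\psi^\xi$ are parallel, so $p(u)=0$. In this example $Q_R=0$, in agreement with Theorem~\ref{general}.
\end{remark}

\begin{proof}
Let $|\xi|=1$. The tangential derivatives of $\psi$ on $\hyp$ are $O(|\partial g|+|K|)$, and Sparling's form is quadratic in them. By Stokes' theorem and \eqref{fe}, $H(\psi;S_R)$ has a finite limit $H_\infty(\xi)$.

Next, $H(\psi;S_R)$ is linear in the connection coefficients of the frame $e_\mu$. Its part linear in $(h,K)$ is the ADM integral; this is the computation of the boundary term in Witten's argument \cite{Nester,PT,Bartnik}. Thus
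\begin{align*}
|H(\psi;S_R)-P(R)\cdot k_\xi|&\lesssim\oint_{S_R}|h|\,(|\partial g|+|K|)\,dA\\
&\lesssim R\Delta_R^2+\frac1R\oint_{S_R}|h|^2dA .
\end{align*}
Since $h\to0$ and $\partial h\in L^2$, Hardy's inequality gives $h/|x|\in L^2$. The right-hand side is therefore integrable with respect to $dR/R$. It follows that \eqref{ADM} exists, with $p_{\ADM}\cdot k_\xi=H_\infty(\xi)$.

The integrability of $R\Delta_R^2$ with respect to $dR/R$ also provides radii $R_j\to\infty$ with $R_j\Delta_{R_j}^2\to0$. By Lemma~\ref{sphere}, $Q_{R_j}(\xi)\to p_{\ADM}\cdot k_\xi$ for every $\xi$. Hence the limit in Theorem~\ref{general} is finite, and $p(u)\to p_{\ADM}$. The last formula follows by letting $u_1\to-\infty$ in \eqref{loss}.
\end{proof}

\appendix

\section{Notations}\label{app}

We follow \cite[Sections~4.12 and 4.14]{PR}, with signature $(+,-,-,-)$. The space-time connection is $D$. The spin frame $(o,\iota)$ is adapted to the sphere under consideration, with $l=o\bar o$, $n=\iota\bar\iota$ and $m=o\bar\iota$. We write $\lambda_0=\lambda_Ao^A$ and $\lambda_1=\lambda_A\iota^A$. The coefficients $\rho=-a$ and $\rho'=b$ are real, and $\kappa=\kappa'=0$.

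Up to constant factors, our quantities correspond to those of \cite{Shen} as follows:
\[
\begin{array}{ccccccccccc}
a&b&\sigma&\sigma'&\tau&\tau'&\Psi_0&\Psi_1&\Psi_2-\sigma\sigma'&\Psi_3&\Psi_4\\[2pt]
\operatorname{tr}\chi&\operatorname{tr}\underline\chi&\hat\chi&\hat{\underline\chi}&\eta&\underline\eta&\alpha&\beta&\text{renormalised }(\rho,\sigma)&\underline\beta&\underline\alpha
\end{array}
\]
Since $n$ is an affine generator, the torsion of $S(u,v)$ is $\zeta=-\underline\eta$. Hence $\eth=\nabla_m+O(|\tau'|)$ on these spheres.

For any spinor field,
\begin{align*}
(D_m\lambda)_0&=\eth\lambda_0+\sigma\lambda_1,&(D_m\lambda)_1&=\eth\lambda_1+b\lambda_0,\\
(D_{\bar m}\lambda)_0&=\eth'\lambda_0-a\lambda_1,&(D_{\bar m}\lambda)_1&=\eth'\lambda_1+\sigma'\lambda_0,\\
(D_l\lambda)_0&=\tho\lambda_0,&(D_l\lambda)_1&=\tho\lambda_1+\tau'\lambda_0,\\
(D_n\lambda)_0&=\tho'\lambda_0+\tau\lambda_1,&(D_n\lambda)_1&=\tho'\lambda_1 .
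\end{align*}
The vacuum equations used above are
\begin{equation}\label{Al}
\begin{gathered}
\tho a=-a^2-|\sigma|^2,\qquad\tho\sigma=-2a\sigma+\Psi_0,\\
\tho\sigma'=\eth'\tau'-a\sigma'+b\bar\sigma-\tau'^2,\qquad\Psi_1=\eth'\sigma+\eth a,
\end{gathered}
\end{equation}
and
\begin{equation}\label{An}
\begin{gathered}
\tho'b=b^2+|\sigma'|^2,\qquad\tho'a=ab-\eth'\tau+|\tau|^2+\Psi_2-\sigma\sigma',\\
\tho'\sigma=\eth\tau+b\sigma-a\bar\sigma'-\tau^2,\qquad
\tho'\tau'=b(\tau'-\bar\tau)+\sigma'(\bar\tau'-\tau)+\Psi_3,\\
n\omega=O(|\Psi_2|+|\tau|^2+|\tau'|^2).
\end{gathered}
\end{equation}
The last equation is the one for $\nabla_3\omega$ in \cite[Section~2.4]{Shen}. If $\tho\lambda_0=0$, the GHP commutators give
\begin{equation}\label{Acomml}
\begin{aligned}
\tho\eth\lambda_0&=-a\eth\lambda_0+\sigma\eth'\lambda_0+(\tau'\sigma-\Psi_1)\lambda_0,\\
\tho\eth'\lambda_0&=-a\eth'\lambda_0+\bar\sigma\eth\lambda_0-a\tau'\lambda_0 .
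\end{aligned}
\end{equation}
If $\tho'\lambda_1=0$, they give
\begin{equation}\label{Acommn}
\begin{aligned}
\tho'\eth'\lambda_1&=b\eth'\lambda_1+\sigma'\eth\lambda_1+(\tau\sigma'-\Psi_3)\lambda_1,\\
\tho'\eth\lambda_1&=b\eth\lambda_1+\bar\sigma'\eth'\lambda_1+b\tau\lambda_1 .
\end{aligned}
\end{equation}

\end{document}
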